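\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[On the inaudibility of local homogeneity]{On the inaudibility of local homogeneity\\ in dimension six and higher}
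\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in no dimension $n\ge6$ does the Laplace spectrum determine whether a closed Riemannian manifold is locally homogeneous. This was known for $n\ge10$ by work of Szab\'o. Our examples are explicit metrics on $S^3\times T^{n-3}$ and on~$T^n$, arbitrarily close to the standard ones. For each $n\ge7$ we also construct a continuous isospectral deformation which starts at a locally homogeneous metric and destroys local homogeneity immediately.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Two closed Riemannian manifolds are called isospectral if their Laplace operators on functions have the same eigenvalues with the same multiplicities. A geometric property is called audible if it passes from a manifold to every manifold isospectral to it. One expects this, above all, of properties which single out very special metrics. A basic example of such a property is local homogeneity, that is, transitivity of the isometry group of the universal Riemannian covering.

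In dimension two, local homogeneity means constant curvature, and this is audible by a result of Berger~\cite{Be}. Constant sectional curvature remains audible up to dimension five, by the work of Berger and of Tanno~\cite{Ta}. Lin, Schmidt, and Sutton~\cite{LSS} proved that, within the class of locally homogeneous $3$-manifolds, several families are determined by their spectra up to local isometry. All of these results rest on the heat invariants.

In the opposite direction, Gordon~\cite{Go1,Go2} found the first closed isospectral manifolds with different local geometries. Both members of her pairs are locally homogeneous. So are all members of the isospectral families of nilmanifolds of Gordon and Wilson~\cite{GW} and of the families of left-invariant metrics of Schueth~\cite{Sch2}. Other constructions, such as the deformations with varying maximal scalar curvature in~\cite{GGSWW} and the pairs on $S^2\times T^2$ in~\cite{Sch2}, compare inhomogeneous metrics with each other. It was Szab\'o~\cite{Sz} who first exhibited a homogeneous metric isospectral to one that is not locally homogeneous. His examples are derived from groups of Heisenberg type, and the smallest one lives on $S^7\times T^3$. Thus, local homogeneity is inaudible from dimension ten on. This is the bound recorded in~\cite[Section~1.1]{LSS}, where the audibility of local homogeneity is the first of the guiding questions, and we know of no earlier example in a lower dimension.

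In this article we answer the question in dimensions six to nine. Our first main result is:

\begin{theorem}
\label{thm:pairs}
Let $n\ge6$, and let $M=S^3\times T^{n-3}$ or $M=T^n$. There are real analytic metrics $g_\eps$, $g'_\eps$ on~$M$, for $\eps>0$, such that
\begin{itemize}
\item[(i)] $g_\eps$ and $g'_\eps$ are isospectral,
\item[(ii)] $g_\eps$ is locally homogeneous,
\item[(iii)] the scalar curvature of $g'_\eps$ is not constant on any nonempty open set.
\end{itemize}
As $\eps\to0$, both metrics converge smoothly to the standard product metric on~$M$.
\end{theorem}

In particular, neither local homogeneity nor curvature homogeneity nor constancy of the scalar curvature is audible in any dimension $n\ge6$.

Isospectrality will follow from Gordon's torus method~\cite{Go2}, in Schueth's formulation in terms of connection forms~\cite{Sch2}. What saves dimensions is the way in which homogeneity arises. The transitive group of isometries does not commute with the torus action, but rotates the universal covering of the torus. On each single Fourier component, this rotation can be traded for an isometry of the base. Doing so for all components at once produces a metric which has lost the symmetry.

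Szab\'o's examples, like those above, form discrete sets. One might therefore hope that local homogeneity at least persists under continuous isospectral deformations. Our second main result shows that it does not:

\begin{theorem}
\label{thm:deform}
For each $n\ge7$ there are a closed connected $n$-manifold and a smooth family of metrics $g^s$ on it, $s\in[0,\frac\pi2]$, such that
\begin{itemize}
\item[(i)] the metrics $g^s$ are mutually isospectral,
\item[(ii)] $g^0$ is locally homogeneous,
\item[(iii)] for $s>0$, the metric $g^s$ is not locally homogeneous on any nonempty open set.
\end{itemize}
The metrics $g^s$ are pairwise nonisometric, and each has constant scalar curvature.
\end{theorem}

We do not decide whether local homogeneity is audible in dimensions three, four, and five.

The paper has the following structure. Section~\ref{sec:prelims} collects the curvature formulas for torus bundles and the isospectrality criterion that we need. We prove Theorem~\ref{thm:pairs} in Section~\ref{sec:pairs} and Theorem~\ref{thm:deform} in Section~\ref{sec:deform}. In Section~\ref{sec:heat} we use heat invariants to show that the Dirac operator and the Laplace operator on $1$-forms each distinguish our pairs on $S^3\times T^3$.

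\section{Preliminaries}
\label{sec:prelims}

\noindent
We write $S^1=\R/2\pi\Z$ and $T^k=(S^1)^k$. The quaternions $\HH$ carry the inner product for which $\{1,\ii,\jj,\kk\}$ is orthonormal. Left and right multiplications by unit quaternions are orthogonal and commute with each other. The letter $i$ denotes the imaginary unit of~$\C$. We normalize the inner product of $2$-forms by $|e^1\wedge e^2|=1$ for orthonormal $1$-forms $e^1,e^2$.

All metrics in Sections \ref{sec:pairs} and~\ref{sec:deform} are of the following type. Let $\pi\colon M\to B$ be a principal bundle over a closed Riemannian manifold $(B,h)$ whose structure group is a $2$-dimensional torus. Let $\eta_1,\eta_2$ be the components of a connection form with respect to a basis of the Lie algebra of the torus, and let $\xi_1,\xi_2$ be the corresponding vertical vector fields. We consider
$$g\coloneqq\pi^*h+\eta_1^2+\eta_2^2$$
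and define $2$-forms $F_\alpha$ on~$B$ by $d\eta_\alpha=\pi^*F_\alpha$. Then $\pi$ is a Riemannian submersion with flat, totally geodesic fibers, and O'Neill's formulas take the following form; see \cite[9.36 and 9.37]{Bes}.

\begin{proposition}
\label{prop:ricci}
For $X,Y\in TB$, identified with their horizontal lifts, we have
\begin{align*}
\Ric(X,Y)&=\Ric^h(X,Y)-\tfrac12\textstyle\sum_\alpha\la\iota_XF_\alpha,\iota_YF_\alpha\ra,\\
\Ric(X,\xi_\alpha)&=\tfrac12(\delta F_\alpha)(X),\\
\Ric(\xi_\alpha,\xi_\beta)&=\tfrac12\la F_\alpha,F_\beta\ra.
\end{align*}
In particular, $\scal=\scal^h-\frac12(|F_1|^2+|F_2|^2)$.
\end{proposition}

For trivial bundles we use the following notation.

\begin{definition}
Given a pair $\lambda=(\lambda_1,\lambda_2)$ of $1$-forms on~$B$, let
$$g_\lambda\coloneqq h+(dz_1+\lambda_1)^2+(dz_2+\lambda_2)^2\quad\text{on }B\times T^2,$$
where $z_1,z_2$ are the standard coordinates of~$T^2$. For $\mu\in\Z^2$ we write $\lambda_\mu\coloneqq\mu_1\lambda_1+\mu_2\lambda_2$.
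\end{definition}

The next statement is the special case of the method of \cite{Go2,Sch2} that we need. We include its short proof.

\begin{proposition}[Gordon, Schueth]
\label{prop:torus}
Suppose that for each $\mu\in\Z^2$ there is an isometry $\Psi_\mu$ of $(B,h)$ with $\Psi_\mu^*\lambda_\mu=\lambda'_\mu$. Then $g_\lambda$ and $g_{\lambda'}$ are isospectral.
\end{proposition}

\begin{proof}
Both metrics induce the product measure, and $T^2$ acts isometrically for both. Hence both Laplace operators preserve the decomposition of $L^2(B\times T^2)$ into the spaces $\{e^{i\la\mu,z\ra}\varphi\mid\varphi\in L^2(B)\}$, $\mu\in\Z^2$. For $f=e^{i\la\mu,z\ra}\varphi$ we have
$$df=e^{i\la\mu,z\ra}\Bigl(d\varphi-i\varphi\lambda_\mu+i\varphi\textstyle\sum_\alpha\mu_\alpha(dz_\alpha+\lambda_\alpha)\Bigr),$$
and therefore
$$|df|^2_{g_\lambda}=|d\varphi-i\varphi\lambda_\mu|_h^2+|\mu|^2|\varphi|^2.$$
Thus, on the summand belonging to~$\mu$, the unitary map $\varphi\mapsto\varphi\circ\Psi_\mu$ carries the Dirichlet form of~$g_\lambda$ to that of~$g_{\lambda'}$. So it intertwines the Laplace operators.
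\end{proof}

\begin{remark}
\label{rem:products}
Taking the Riemannian product with a fixed flat torus preserves isospectrality and local homogeneity, and it does not change the functions $\scal$ and $\Tr(\Ric^3)$. These are the functions by which we will detect inhomogeneity and nonisometry. It therefore suffices to treat $n=6$ in Theorem~\ref{thm:pairs} and $n=7$ in Theorem~\ref{thm:deform}.
\end{remark}

\section{Isospectral pairs on $S^3\times T^3$ and $T^6$}
\label{sec:pairs}

\noindent
In this section we prove Theorem~\ref{thm:pairs}. The two cases can be treated together because of the following lemma.

\begin{lemma}
\label{lem:forms}
Let $(N,k)$ be the unit sphere $S^3$ or the standard flat torus~$T^3$. There are $1$-forms $\sigma_1,\sigma_2$ on~$N$ with the following properties.
\begin{itemize}
\item[(i)] The isometries of the universal covering of~$N$ which preserve the lift of~$\sigma_1$ act transitively.
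\item[(ii)] For each $\vartheta\in\R$ there is an isometry $\Phi_\vartheta$ of~$N$ with
$\Phi_\vartheta^*\sigma_1=\cos\vartheta\,\sigma_1+\sin\vartheta\,\sigma_2$.
\item[(iii)] $|\sigma_\alpha|=1$ and $|d\sigma_\alpha|=2$ for $\alpha=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
On $S^3\subset\HH$ define left-invariant forms by $x^{-1}dx=\sigma_1\ii+\sigma_2\jj+\sigma_3\kk$. Left translations give~(i). Let $\Phi_\vartheta$ be right translation by $p\coloneqq e^{\kk\vartheta/2}$. Then $\Phi_\vartheta^*\sigma_1=\la x^{-1}dx,\,p\,\ii\,p^{-1}\ra$ and $p\,\ii\,p^{-1}=\cos\vartheta\,\ii+\sin\vartheta\,\jj$, which gives~(ii). The forms $\sigma_1,\sigma_2,\sigma_3$ are orthonormal and satisfy $d\sigma_1=-2\sigma_2\wedge\sigma_3$ and its cyclic permutations, which gives~(iii).

On $T^3$ we use coordinates $(r,y_1,y_2)$, write $y=y_1+iy_2$, and put
$$\sigma_1+i\sigma_2\coloneqq e^{-2ir}dy.$$
The Euclidean motions $(r,y)\mapsto(r+r_0,\,e^{2ir_0}y+y_0)$ of $\R\times\C$ preserve these forms and act transitively. Translation of~$r$ by $\vartheta/2$ multiplies $\sigma_1+i\sigma_2$ by $e^{-i\vartheta}$, which gives~(ii). Finally, $dr,\sigma_1,\sigma_2$ are orthonormal, $d\sigma_1=2\,dr\wedge\sigma_2$, and $d\sigma_2=-2\,dr\wedge\sigma_1$.
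\end{proof}

\begin{definition}
\label{def:pairs}
Let $(B,h)\coloneqq(N\times S^1,\,k+dt^2)$. For $\eps>0$ we put
$$\lambda\coloneqq\eps\,(\cos t\;\sigma_1,\ \sin t\;\sigma_1),\qquad
\lambda'\coloneqq\eps\,(\cos t\;\sigma_1,\ \cos t\;\sigma_2).$$
We define $g_\eps\coloneqq g_\lambda$ and $g'_\eps\coloneqq g_{\lambda'}$ on $B\times T^2=N\times T^3$.
\end{definition}

These metrics are real analytic and converge smoothly to the product metric as $\eps\to0$. In view of Remark~\ref{rem:products}, Theorem~\ref{thm:pairs} follows from the next, more explicit statement.

\begin{theorem}
\label{thm:explicit}
For each $\eps>0$ the following holds.
\begin{itemize}
\item[(i)] The metrics $g_\eps$ and $g'_\eps$ are isospectral.
\item[(ii)] The metric $g_\eps$ is locally homogeneous.
\item[(iii)] With $\scal^k=6$ for $N=S^3$ and $\scal^k=0$ for $N=T^3$, we have
$$\scal^{g_\eps}=\scal^k-\tfrac52\eps^2,\qquad \scal^{g'_\eps}=\scal^k-\eps^2(1+3\cos^2t).$$
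\end{itemize}
\end{theorem}

\begin{proof}
(i)
Write $\mu\in\Z^2$ as $|\mu|(\cos\vartheta,\sin\vartheta)$. Then
$$\lambda_\mu=\eps|\mu|\cos(t-\vartheta)\,\sigma_1,\qquad
\lambda'_\mu=\eps|\mu|\cos t\,(\cos\vartheta\,\sigma_1+\sin\vartheta\,\sigma_2).$$
By Lemma~\ref{lem:forms}(ii), the isometry $\Psi_\mu(x,t)\coloneqq(\Phi_\vartheta(x),\,t+\vartheta)$ of~$B$ satisfies $\Psi_\mu^*\lambda_\mu=\lambda'_\mu$. So Proposition~\ref{prop:torus} applies.

\smallskip
(ii)
With $z=z_1+iz_2$, the universal covering is $\tilde N\times\R\times\C$, and the lift of~$g_\eps$ is
$$k+dt^2+|dz+\eps e^{it}\sigma_1|^2.$$
Let $\Phi$ be an isometry of~$\tilde N$ preserving~$\sigma_1$, and let $\tau\in\R$, $z_0\in\C$. The map
$$(x,t,z)\mapsto(\Phi(x),\ t+\tau,\ e^{i\tau}z+z_0)$$
multiplies the complex $1$-form $dz+\eps e^{it}\sigma_1$ by $e^{i\tau}$. Hence it is an isometry. By Lemma~\ref{lem:forms}(i), these isometries act transitively.

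\smallskip
(iii)
For a function $f$ of~$t$ we have $d(f\sigma_\alpha)=f'\,dt\wedge\sigma_\alpha+f\,d\sigma_\alpha$, and the two summands are orthogonal. So $|d(f\sigma_\alpha)|^2=(f')^2+4f^2$ by Lemma~\ref{lem:forms}(iii). It follows that
$$|d\lambda_1|^2+|d\lambda_2|^2=5\eps^2,\qquad
|d\lambda'_1|^2+|d\lambda'_2|^2=2\eps^2(\sin^2t+4\cos^2t).$$
Now use Proposition~\ref{prop:ricci}.
\end{proof}

\section{An isospectral deformation in dimension seven}
\label{sec:deform}

\noindent
We turn to Theorem~\ref{thm:deform}. Here the torus bundle will be nontrivial, and the rotations that we need will not descend to its base. As in Gordon's work on nilmanifolds~\cite{Go1,Go2}, this does no harm, because the spectrum on a nontrivial Fourier component does not depend on the position of the lattice. We express this by means of the Stone--von Neumann theorem, in the following form (see~\cite[Theorem~1.50]{Fo}).

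\begin{theorem}[Stone, von Neumann]
\label{thm:svn}
For each nontrivial unitary character $\chi$ of the center of a Heisenberg group there is, up to equivalence, exactly one irreducible unitary representation in which the center acts by~$\chi$. Every unitary representation in which the center acts by~$\chi$ is a direct sum of copies of it.
\end{theorem}

\subsection{The metrics}

Let $J_1$ and $J_2$ denote left multiplication by $\ii$ and $\jj$ on~$\HH$. Put $\omega_\alpha(v,v')\coloneqq\la J_\alpha v,v'\ra$ and $\omega\coloneqq(\omega_1,\omega_2)$. We consider the nilpotent Lie group
$$G\coloneqq\HH\times\R^2,\qquad (y,z)(y',z')\coloneqq\bigl(y+y',\ z+z'-\tfrac12\omega(y,y')\bigr),$$
and its cocompact lattice $\Gamma\coloneqq\Z^4\times(\frac12\Z)^2$, where $\Z^4\subset\HH$ is generated by $1,\ii,\jj,\kk$. The forms $dy$ and
$$\theta_\alpha\coloneqq dz_\alpha+\tfrac12\la J_\alpha y,dy\ra$$
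are left-invariant, and $d\theta_\alpha=\omega_\alpha$. For each unit quaternion~$q$, right multiplication by~$q$ preserves~$\omega$. Hence
$$A_q(y,z)\coloneqq(yq,z)$$
is an automorphism of~$G$, and it preserves $\theta_1$, $\theta_2$, and $|dy|^2$.

\begin{definition}
For $s\in[0,\frac\pi2]$ and $t\in S^1$ let
$$u_s\coloneqq\cos s\;\kk+\sin s\;\ii,\qquad a_1^s(t)\coloneqq e^{\kk t},\qquad a_2^s(t)\coloneqq e^{\kk t}u_s.$$
With $c_1\coloneqq1$ and $c_2\coloneqq2$, we define a metric on $M\coloneqq(\Gamma\backslash G)\times S^1$ by
$$g^s\coloneqq dt^2+|dy|^2+\sum_{\alpha=1}^2c_\alpha\bigl(\theta_\alpha+\la a_\alpha^s(t),dy\ra\bigr)^2.$$
\end{definition}

\begin{lemma}
\label{lem:homog}
The metric $g^0$ is locally homogeneous.
\end{lemma}

\begin{proof}
Since $u_0=\kk$, we have $a^0_\alpha(t+\tau)=a^0_\alpha(t)e^{\kk\tau}$. So the map
$$(x,t)\mapsto(A_{e^{\kk\tau}}(x),\ t+\tau)$$
of $G\times\R$ preserves the forms $\la a^0_\alpha(t),dy\ra$ and is an isometry of the lift of~$g^0$. Together with the left translations of~$G$, these maps generate a transitive group.
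\end{proof}

\subsection{Isospectrality}

\begin{proposition}
\label{prop:iso}
Each $g^s$ is isospectral to~$g^0$.
\end{proposition}

\begin{proof}
Let $\rho$ be the unitary representation of~$G$ on $L^2(\Gamma\backslash G)$ by right translations. Under the center we have
$$L^2(\Gamma\backslash G)=\overline{\textstyle\bigoplus_{\mu\in4\pi\Z^2}H_\mu},$$
where $(0,z)$ acts on $H_\mu$ by $e^{i\la\mu,z\ra}$. Each $H_\mu$ is $\rho$-invariant. All metrics $g^s$ induce the same product measure, and the center acts isometrically for each of them. So it suffices to compare the Dirichlet forms on each of the spaces $H_\mu\otimes L^2(S^1)$.

For $v\in\HH$ let $Y_v$ be the left-invariant vector field with value $(v,0)$ at the identity, and let $Z_\alpha\coloneqq\partial/\partial z_\alpha$. If $v$ runs through any orthonormal basis of~$\HH$, then the vector fields
$$\partial_t,\qquad Y_v-\textstyle\sum_\alpha\la a^s_\alpha,v\ra Z_\alpha,\qquad c_\alpha^{-1/2}Z_\alpha$$
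form a $g^s$-orthonormal frame. Hence the Dirichlet form on $H_\mu\otimes L^2(S^1)$ is
\begin{equation}
\label{eq:dirichlet}
\|\partial_tf\|^2+\sum_v\bigl\|\bigl(Y_v-i\la a^s_\mu(t),v\ra\bigr)f\bigr\|^2+\bigl(\mu_1^2+\tfrac12\mu_2^2\bigr)\|f\|^2,
\end{equation}
where
$$a^s_\mu(t)\coloneqq\mu_1a_1^s(t)+\mu_2a_2^s(t)=e^{\kk t}(\mu_1+\mu_2u_s).$$
For $\mu=0$ this form does not depend on~$s$.

Let $\mu\ne0$. Since $u_s$ is a purely imaginary unit quaternion, $|\mu_1+\mu_2u_s|=|\mu|$. Thus $q\coloneqq(\mu_1+\mu_2u_0)^{-1}(\mu_1+\mu_2u_s)$ is a unit quaternion, and
\begin{equation}
\label{eq:q}
a^s_\mu(t)=a^0_\mu(t)\,q\quad\text{for all }t.
\end{equation}
The form $\mu_1\omega_1+\mu_2\omega_2$ is nondegenerate because $\mu_1\ii+\mu_2\jj$ is invertible. So the quotient of~$G$ by the central line $\{(0,z)\mid\la\mu,z\ra=0\}$ is a $5$-dimensional Heisenberg group, and $\rho|_{H_\mu}$ factors through it. By Theorem~\ref{thm:svn}, $\rho|_{H_\mu}$ is a direct sum of copies of one irreducible representation~$\pi_\mu$. Since $A_q$ fixes the center, the same theorem shows that $\pi_\mu\circ A_q$ is equivalent to~$\pi_\mu$. We obtain a unitary operator $U$ on~$H_\mu$ with
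$$U\rho(x)=\rho(A_q(x))\,U\quad\text{for all }x\in G.$$
Passing to the generators of one-parameter groups gives $UY_vU^{-1}=Y_{vq}$, with equality of domains. The operator $U\otimes\Id$ commutes with $\partial_t$ and with multiplication by functions of~$t$. By~\eqref{eq:q}, it therefore conjugates $Y_v-i\la a^0_\mu(t),v\ra$ into
$$Y_{vq}-i\la a^0_\mu(t),v\ra=Y_{vq}-i\la a^s_\mu(t),vq\ra.$$
As $v$ runs through an orthonormal basis, so does~$vq$. Hence $U\otimes\Id$ carries the form~\eqref{eq:dirichlet} for~$g^0$ to the one for~$g^s$.
\end{proof}

\subsection{Loss of homogeneity}

We view $\Ric$ as a symmetric endomorphism.

\begin{proposition}
\label{prop:cubic}
The metric $g^s$ has scalar curvature $-\frac92$, and
$$\Tr(\Ric^3)=C(s)-\tfrac34\sin^2\!s\;\sin^2 2t,$$
where $C(s)$ depends only on~$s$.
\end{proposition}

\begin{proof}
We fix $s$, omit it from the notation, and put $b_\alpha\coloneqq\frac d{dt}a_\alpha=\kk a_\alpha$. The vectors $b_1,b_2$ are orthonormal. We apply Proposition~\ref{prop:ricci} over the flat base $(\HH/\Z^4)\times S^1$ with $\eta_\alpha=\sqrt{c_\alpha}\,(\theta_\alpha+\la a_\alpha,dy\ra)$. Then
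$$F_\alpha=\sqrt{c_\alpha}\,\bigl(\omega_\alpha+dt\wedge\la b_\alpha,dy\ra\bigr),\qquad
\delta F_\alpha=\sqrt{c_\alpha}\,\la a_\alpha,dy\ra.$$
We have $|F_\alpha|^2=3c_\alpha$ and $\la F_1,F_2\ra=0$. In particular, $\scal=-\frac32(c_1+c_2)=-\frac92$. With $w\coloneqq c_1J_1b_1+c_2J_2b_2$, the Ricci tensor is given for $v,v'\in\HH$ by
\begin{gather*}
\Ric(\partial_t,\partial_t)=-\tfrac32,\qquad \Ric(\partial_t,v)=\tfrac12\la w,v\ra,\qquad \Ric(\partial_t,\xi_\alpha)=0,\\
\Ric(v,v')=-\tfrac32\la v,v'\ra-\tfrac12\textstyle\sum_\alpha c_\alpha\la b_\alpha,v\ra\la b_\alpha,v'\ra,\\
\Ric(v,\xi_\alpha)=\tfrac12\sqrt{c_\alpha}\,\la a_\alpha,v\ra,\qquad \Ric(\xi_\alpha,\xi_\beta)=\tfrac32c_\alpha\delta_{\alpha\beta}.
\end{gather*}
The terms of $\Tr(\Ric^3)$ which do not contain~$w$ depend only on the mutual inner products of $a_1,a_2,b_1,b_2$. These do not depend on~$t$, since each of the four vectors is $e^{\kk t}$ times a constant quaternion. The terms which contain~$w$ add up to
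\begin{equation}
\label{eq:wterms}
\tfrac34\Ric(\partial_t,\partial_t)\,|w|^2+\tfrac34\Ric(w,w)=-\tfrac94|w|^2-\tfrac38\textstyle\sum_\alpha c_\alpha\la b_\alpha,w\ra^2.
\end{equation}
Since $\ii$ and $\jj$ anticommute with~$\kk$, we have
$$w=e^{-\kk t}(\ii\kk+2\jj\kk u_s)=e^{-\kk t}w_0,\qquad w_0\coloneqq-2\sin s-(1+2\cos s)\,\jj.$$
So $|w|$ does not depend on~$t$. Moreover,
\begin{align*}
e^{\kk t}b_1&=-\sin2t+\cos2t\;\kk,\\
e^{\kk t}b_2&=-\cos s\,(\cos2t+\sin2t\;\kk)+\sin s\,(\cos2t\;\jj-\sin2t\;\ii).
\end{align*}
Taking inner products with $w_0$ yields $\la b_1,w\ra=2\sin s\,\sin2t$ and $\la b_2,w\ra=-\sin s\,\cos2t$. Thus
$$\textstyle\sum_\alpha c_\alpha\la b_\alpha,w\ra^2=\sin^2\!s\,(4\sin^22t+2\cos^22t)=2\sin^2\!s\,(1+\sin^22t).$$
Inserting this into~\eqref{eq:wterms} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
By Remark~\ref{rem:products} we may assume $n=7$. Statements (i) and~(ii) are Proposition~\ref{prop:iso} and Lemma~\ref{lem:homog}. By Proposition~\ref{prop:cubic}, the scalar curvature is constant, and for $s>0$ the function $\Tr(\Ric^3)$ is not constant on any nonempty open set. This proves~(iii). The difference between the maximum and the minimum of that function is $\frac34\sin^2s$. It is strictly increasing on $[0,\frac\pi2]$, so no two of the metrics are isometric.
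\end{proof}

\section{The Dirac spectrum and the spectrum on $1$-forms}
\label{sec:heat}

\noindent
We return to the metrics of Definition~\ref{def:pairs} with $N=S^3$. Following an argument used by Schueth in~\cite[Section~5]{Sch1} for $1$-forms, we compare the heat invariants $a_2$ of different operators.

\begin{remark}
\label{rem:heat}
Let $(M,g)$ be a closed $n$-manifold with curvature tensor~$R$. Denote by $P$, $Q$, and $W$ the mean values over~$M$ of $\scal^2$, $\|\Ric\|^2$, and $\|R\|^2$, respectively, where $\|\cdot\|$ is the usual tensor norm. By \cite[\S4.8]{Gi} and~\cite{DF}, the spectrum of each of the following operators determines the number next to it:
\begin{align*}
\text{Laplace operator on functions:}&\quad 5P-2Q+2W,\\
\text{Laplace operator on $1$-forms:}&\quad n(5P-2Q+2W)-60P+180Q-30W,\\
\text{Dirac operator, for any spin structure:}&\quad 5P-8Q-7W.
\end{align*}
Suppose that $g$ and $g'$ are isospectral on functions. Then $W'-W=(Q'-Q)-\frac52(P'-P)$. So the second and the third number change by
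\begin{equation}
\label{eq:changes}
15(P'-P)+150(Q'-Q)\qquad\text{and}\qquad\tfrac{45}2(P'-P)-15(Q'-Q),
\end{equation}
respectively, on passing from $g$ to~$g'$.
\end{remark}

\begin{proposition}
For each $\eps>0$, the metrics $g_\eps$ and $g'_\eps$ on $S^3\times T^3$ have different spectra on $1$-forms. They also have different Dirac spectra, for every choice of spin structures.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:explicit}(iii), $\scal^{g'_\eps}=\scal^{g_\eps}-\frac32\eps^2\cos2t$. Hence $P'-P=\frac98\eps^4$.

We compute $Q$ and $Q'$ from Proposition~\ref{prop:ricci}, using the coframe $(dt,\sigma_1,\sigma_2,\sigma_3)$ on~$B$. On $S^3$ we have $\delta\sigma_\alpha=0$ and $\delta d\sigma_\alpha=4\sigma_\alpha$. So $\delta d\lambda_\alpha=5\lambda_\alpha$, and the mixed components of the Ricci tensor contribute $\frac{25}2\sum_\alpha|\lambda_\alpha|^2$ to $\|\Ric\|^2$. The same holds for~$\lambda'$.

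For $g_\eps$ it suffices to compute at $t=0$, where $F_1=-2\eps\,\sigma_2\wedge\sigma_3$ and $F_2=\eps\,dt\wedge\sigma_1$. The horizontal and vertical blocks of $\Ric$ are diagonal, with entries
$$-\tfrac12\eps^2,\quad 2-\tfrac12\eps^2,\quad 2-2\eps^2,\quad 2-2\eps^2\qquad\text{and}\qquad 2\eps^2,\quad\tfrac12\eps^2.$$
The mixed contribution is $\frac{25}2\eps^2$. Therefore
$$Q=12-\tfrac{11}2\eps^2+\tfrac{51}4\eps^4.$$

For $g'_\eps$ we have $F_\alpha=\eps(-\sin t\,dt\wedge\sigma_\alpha+\cos t\,d\sigma_\alpha)$. Put $m\coloneqq1+3\cos^2t$. The two blocks are again diagonal, with entries
$$-\eps^2\sin^2t,\quad 2-\tfrac12\eps^2m,\quad 2-\tfrac12\eps^2m,\quad 2-4\eps^2\cos^2t\qquad\text{and}\qquad\tfrac12\eps^2m,\quad\tfrac12\eps^2m.$$
The mixed contribution is $25\eps^2\cos^2t$. Thus
$$\|\Ric\|^2=12+\eps^2(9\cos^2t-4m)+\eps^4(\sin^4t+m^2+16\cos^4t),$$
whose mean value is
$$Q'=12-\tfrac{11}2\eps^2+\tfrac{55}4\eps^4.$$
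So $Q'-Q=\eps^4$. The two numbers in~\eqref{eq:changes} equal $\frac{1335}8\eps^4$ and $\frac{165}{16}\eps^4$, and neither of them vanishes.
\end{proof}

\begin{thebibliography}{GGSWW}

\bibitem[Be]{Be}
M.~Berger, \emph{Le spectre des vari\'et\'es riemanniennes}, Rev. Roumaine Math. Pures Appl. \textbf{13} (1968), 915--931.

\bibitem[Bes]{Bes}
A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[DF]{DF}
H.~Dlubek, Th.~Friedrich, \emph{Spektraleigenschaften des Dirac-Operators -- die Fundamentall\"osung seiner W\"armeleitungsgleichung und die Asymptotenentwicklung der Zeta-Funktion}, J. Differential Geom. \textbf{15} (1980), 1--26.

\bibitem[Fo]{Fo}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Stud. 122, Princeton University Press, 1989.

\bibitem[Gi]{Gi}
P.~B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, Publish or Perish, Wilmington, 1984.

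\bibitem[Go1]{Go1}
C.~S. Gordon, \emph{Isospectral closed Riemannian manifolds which are not locally isometric}, J. Differential Geom. \textbf{37} (1993), 639--649.

\bibitem[Go2]{Go2}
C.~S. Gordon, \emph{Isospectral closed Riemannian manifolds which are not locally isometric, II}, in: Geometry of the spectrum, Contemp. Math. \textbf{173} (1994), 121--131.

\bibitem[GGSWW]{GGSWW}
C.~S. Gordon, R.~Gornet, D.~Schueth, D.~L. Webb, E.~N. Wilson, \emph{Isospectral deformations of closed Riemannian manifolds with different scalar curvature}, Ann. Inst. Fourier \textbf{48} (1998), 593--607.

\bibitem[GW]{GW}
C.~S. Gordon, E.~N. Wilson, \emph{Continuous families of isospectral Riemannian metrics which are not locally isometric}, J. Differential Geom. \textbf{47} (1997), 504--529.

\bibitem[LSS]{LSS}
S.~Lin, B.~Schmidt, C.~Sutton, \emph{Geometric structures and the Laplace spectrum}, arXiv:1905.11454.

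\bibitem[Sch1]{Sch1}
D.~Schueth, \emph{Continuous families of isospectral metrics on simply connected manifolds}, Ann. of Math. (2) \textbf{149} (1999), 287--308.

\bibitem[Sch2]{Sch2}
D.~Schueth, \emph{Isospectral manifolds with different local geometries}, J. Reine Angew. Math. \textbf{534} (2001), 41--94.

\bibitem[Sz]{Sz}
Z.~I. Szab\'o, \emph{Locally non-isometric yet super isospectral spaces}, Geom. Funct. Anal. \textbf{9} (1999), 185--214.

\bibitem[Ta]{Ta}
S.~Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. (2) \textbf{25} (1973), 391--403.

\end{thebibliography}

\end{document}
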